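\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathbf J}
\newcommand{\X}{\mathscr X}
\newcommand{\HH}{\mathrm H}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
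\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Signature of flat symplectic bundles without index theory]{Signature and Toledo invariant of flat symplectic bundles without index theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Kim, Pansu and Wan which expresses the signature of a flat symplectic vector bundle over a surface with boundary through a first Chern form and an eta invariant, or equivalently through the Toledo invariant and the Rho invariant. The boundary holonomy is arbitrary. In place of the index theorem, we correct the intersection form by the Green operator of the boundary and deform the representation to the trivial one. Meyer's formula for closed surfaces and the Milnor-Wood type inequality for the signature follow.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

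Fix a compact connected oriented surface $\Sigma$, a real symplectic vector space $(E,\Omega)$ of dimension $2n$, and a representation $\rho:\pi_1(\Sigma)\to\Sp(E,\Omega)$. Write $(\E,\Omega)$ for the associated flat bundle and $D$ for its flat connection. The cup product and $\Omega$ give a symmetric form on the image $\widehat{\HH}^1(\Sigma,\E)$ of $\HH^1(\Sigma,\p\Sigma,\E)$ in $\HH^1(\Sigma,\E)$, whose signature is denoted by $\sign(\E,\Omega)$. When $\Sigma$ is closed, Meyer \cite{Meyer} showed that it is four times the first Chern number. Kim, Pansu and Wan \cite{KPW} extended this to surfaces with boundary by means of the Atiyah-Patodi-Singer index theorem \cite{APS1}. Our purpose is to prove their formula with no analysis beyond an ordinary differential operator on the boundary.

Let $\gamma_1,\dots,\gamma_q$ ($q\geq 0$) be the boundary circles, oriented as in Stokes' formula, and let $x$ be arc length for some metric on them. A complex structure $\J$ on $\E$ is \emph{compatible} if $\Omega(\cdot,\J\cdot)$ is an inner product. It determines a self-adjoint operator on the boundary, a connection on the complex bundle $(\E,\J)$, and a first Chern form:
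\begin{equation}\label{defs}
A_\J=\J D_{\p/\p x},\qquad \nabla=\tfrac12(D-\J\circ D\circ\J),\qquad c_1(\E,\Omega,\J)=\frac{i}{2\pi}\Tr_\C(\nabla^2).
\end{equation}
The eta invariant $\eta(A_\J)$ is the value at $s=0$ of the analytic continuation of $\sum\sgn(\lambda)|\lambda|^{-s}$, summed over the nonzero eigenvalues of $A_\J$ with multiplicity.

\begin{thm}[{\cite[Theorem 0.1]{KPW}}]\label{thm1}
For every $\rho$ and every compatible complex structure $\J$,
\begin{equation}\label{main}
\sign(\E,\Omega)=4\int_\Sigma c_1(\E,\Omega,\J)+\eta(A_\J).
\end{equation}
\end{thm}

The connection $\nabla$ is the one with which the Chern term is evaluated in \cite{KPW}. It has to be specified, because that term depends on the connection along the boundary; see Remark \ref{peripheral}.

The closed case is due to Meyer \cite{Meyer} and Lusztig \cite{Lus}, the unitary case to Atiyah, Patodi and Singer \cite{APS2}, and the case of elliptic boundary holonomy to Atiyah \cite{Atiyah}. The proofs of the general case that we know of are those of \cite{KPW} and of its sequel for $\mathrm U(p,q)$ \cite{KPW2}, on which recent work such as \cite{KPW3} relies. They use $\mathrm L^2$ harmonic forms on a surface with cylindrical ends, the index theorem with boundary, and a count of extended $\mathrm L^2$ solutions. There is also a topological approach to Meyer's formula, mostly through the signature and Maslov cocycles; see \cite{Tur,BG,Hoster,Py} and \cite[Appendix A]{DM}. To reach \eqref{main} in that way, one must still compare these cocycles with $\eta(A_\J)$ for arbitrary holonomy. The proof given here needs neither approach, and it does not assume the closed case.

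We turn to the Toledo invariant $\T(\Sigma,\rho)$, which Burger, Iozzi and Wienhard \cite{BIW} defined for surfaces with boundary by bounded cohomology. Let $\X$ be the Siegel disc, that is, the space of compatible complex structures on $E$, with its K\"ahler form $\omega$ of minimal holomorphic sectional curvature $-1$. Then $\J$ amounts to an equivariant map $\wt\J:\wt\Sigma\to\X$. Any fixed point of $\rho(\gamma_i)$ in the closure of $\X$ gives a $\rho(\gamma_i)$-invariant primitive $\alpha_i$ of $\omega$; see Section \ref{potentials}. Following \cite{KM,KPW}, put
\[
[\rho^*\omega]_c=\Big[\wt\J^*\omega-\sum_{i=1}^q d(\chi_i\wt\J^*\alpha_i)\Big]_c,\qquad
\boldsymbol\rho(\p\Sigma)=\frac1\pi\sum_{i=1}^q\int_{\gamma_i}\wt\J^*\alpha_i+\eta(A_\J).
\]
Here $\chi_i$ is a function supported in a collar of $\gamma_i$ and equal to $1$ near $\gamma_i$, and $[\,\cdot\,]_c$ is a compactly supported de Rham class on the interior of $\Sigma$. The number $\boldsymbol\rho(\p\Sigma)$ is the \emph{Rho invariant}.

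\begin{thm}[{\cite[Theorem 0.2]{KPW}}]\label{thm2}
For every $\rho$ and every compatible complex structure $\J$,
\begin{equation}\label{toledo}
\T(\Sigma,\rho)=\frac1{2\pi}\int_\Sigma[\rho^*\omega]_c=2\int_\Sigma c_1(\E,\Omega,\J)-\frac1{2\pi}\sum_{i=1}^q\int_{\gamma_i}\wt\J^*\alpha_i.
\end{equation}
Consequently $\sign(\E,\Omega)=2\T(\Sigma,\rho)+\boldsymbol\rho(\p\Sigma)$.
\end{thm}

The main application in \cite{KPW} is an inequality of Milnor-Wood type. We deduce it by cutting $\Sigma$ along one curve, where \cite{KPW} perturbs the representation.

\begin{thm}[{\cite[Theorem 0.3]{KPW}}]\label{thm3}
For every $\rho$, one has $|\sign(\E,\Omega)|\leq\dim E\cdot|\chi(\Sigma)|$.
\end{thm}

\begin{cor}[Turaev \cite{Tur}]\label{cor}
If $\Sigma$ is closed, then $|\T(\Sigma,\rho)|\leq n|\chi(\Sigma)|$.
\end{cor}

Here is the idea of the proof of Theorem \ref{thm1}. If $\p\Sigma\neq\emptyset$, then $\pi_1(\Sigma)$ is free, so $\rho$ can be deformed to the trivial representation. The difficulty is that the rank of the intersection form changes when an eigenvalue of $A_\J$ reaches $0$. To remove it, we extend the intersection form to all closed one-forms, adding a boundary term which is the inverse of $A_\J$ outside a spectral window $(-\Lambda,\Lambda)$. By Stokes' formula and Poincar\'e duality, the new form has
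\[
\text{rank}\quad\#\{\lambda:|\lambda|<\Lambda\}-2n\chi(\Sigma)
\qquad\text{and signature}\quad
\sign(\E,\Omega)-\sum_{|\lambda|<\Lambda}\sgn\lambda,
\]
where $\lambda$ runs over the eigenvalues of $A_\J$ (Proposition \ref{key}). This rank is locally constant, hence so is this signature. Therefore $\sign(\E,\Omega)$ is the total change $N$ in the signs of the eigenvalues along the deformation. On the other hand, the eigenvalues are asymptotic to arithmetic progressions, and this gives $\eta(A_\J)=N-4\int_\Sigma c_1(\E,\Omega,\J)$.

We have not seen Proposition \ref{key}, or this use of it, elsewhere, but its ingredients are familiar. The linear algebra is that of Novikov additivity \cite[\S7]{AS}. Keeping the boundary values of closed forms in order to get a nondegenerate pairing is modelled on the symplectic geometry of flat connections over a surface with boundary \cite{Don}. The comparison of eta invariants with spectral flow comes from \cite{APS3}, see also \cite{FL}, and Proposition \ref{eta} is an instance of the variation formula found there. We prove it directly, with a splitting of the operator that Jeffrey \cite{Jef} used for constant coefficients. Up to conventions, $N$ is twice the Conley-Zehnder index in its spectral description \cite{HWZ,RS}, a fact which we do not use. For Theorem \ref{thm2} we keep the K\"ahler potentials and the strategy of \cite{KPW}, and the estimate in Lemma \ref{alpha} goes back to Domic and Toledo \cite{DT}.

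Section \ref{circle} computes the eta invariant over a circle. Section \ref{signature} introduces the corrected intersection form and proves Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{Tol}, and Theorem \ref{thm3} and Corollary \ref{cor} in Section \ref{MW}.

\section{Eta invariant over a circle}\label{circle}

In this section, we write the eta invariant of an operator on $S^1=\R/2\pi\Z$ as an integer minus an integral.

\subsection{Numbering of the eigenvalues}
Fix, for the rest of the paper, a compatible complex structure $J$ on the vector space $E$, and give $E$ the inner product $\Omega(\cdot,J\cdot)$. Let $\mathscr S$ be the space of smooth maps from $S^1$ to the symmetric endomorphisms of $E$, with the supremum norm. For $S\in\mathscr S$ consider
\[
A_S=J\frac{d}{dx}+S\quad\text{on }\mathrm L^2(S^1,E).
\]
Multiplicities and traces are taken over $\R$ unless marked otherwise. Complexifying $E$, as in \cite{KPW}, gives the same eigenvalues with the same multiplicities. The spectrum of $A_0$ is $\Z$, with multiplicity $2n$. Being a bounded symmetric perturbation of $A_0$, the operator $A_S$ is self-adjoint with compact resolvent, and its spectrum is unbounded in both directions.

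On the open set of those $S$ for which a given $c\in\R$ is not an eigenvalue, the $j$-th eigenvalue above $c$ and the $j$-th eigenvalue below $c$ are continuous in $S$, by the min-max principle for the compact operator $(A_S-c)^{-1}$. So the eigenvalues can locally be numbered continuously and in increasing order, and two such numberings differ by a locally constant shift. As $\mathscr S$ is simply connected, there is a continuous numbering on all of $\mathscr S$:
\[
\cdots\leq\lambda_{-3/2}(S)\leq\lambda_{-1/2}(S)\leq\lambda_{1/2}(S)\leq\lambda_{3/2}(S)\leq\cdots .
\]
We index it by $k\in\Z+\frac12$, so that $\lambda_k(0)=0$ exactly for the $2n$ indices with $|k|<n$. For $\Lambda>0$ define the finite sums
\[
N(S)=\sum_{k>0}\big(\sgn\lambda_k(S)+\sgn\lambda_{-k}(S)\big),\qquad
\sigma_\Lambda(A_S)=\sum_{|\lambda_k(S)|<\Lambda}\sgn\lambda_k(S),
\]
where $\sgn0=0$. Then $N(0)=0$. An eigenvalue which stays outside $[-\Lambda,\Lambda]$ keeps its sign, so
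\begin{equation}\label{jump}
N(S)-\sigma_\Lambda(A_S)\ \text{ is locally constant where $\pm\Lambda$ are not eigenvalues of $A_S$.}
\end{equation}

\subsection{A formula for the eta invariant}

\begin{lemma}\label{asymp}
For each $S\in\mathscr S$ there are real numbers $\theta_j$, indexed by $j\in\Z+\frac12$ with $|j|<n$, such that
\[
\lambda_{j+2nm}(S)=m+\theta_j+O(1/|m|)\quad(m\in\Z,\ m\to\pm\infty),\qquad
\sum_j\theta_j=\frac1{2\pi}\int_{S^1}\Tr S\,dx .
\]
\end{lemma}

\begin{proof}
Suppose first that $S$ commutes with $J$. Identify $(E,J)$ with $\C^n$, so that $S$ is Hermitian. The solutions on $\R$ of $A_Sf=\lambda f$ are $e^{-i\lambda x}U(x)v$, $v\in\C^n$, where the unitary matrix $U$ solves $dU/dx=iSU$ with $U(0)=I$. Thus the multiplicity of $\lambda$ is twice the complex multiplicity of $e^{2\pi i\lambda}$ as an eigenvalue of $U(2\pi)$. It follows that $\lambda_{k+2n}=\lambda_k+1$, and we take $\theta_j=\lambda_j(S)$. By Liouville's formula,
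\[
\exp\Big(2\pi i\sum_j\theta_j\Big)=\big({\det}_\C\, U(2\pi)\big)^2=\exp\Big(i\int_{S^1}\Tr S\,dx\Big).
\]
Hence $\sum_j\theta_j-\frac1{2\pi}\int\Tr S\,dx$ is an integer. It varies continuously along the segment from $0$ to $S$, so it vanishes.

In general write $S=S_++S_-$, where $S_\pm=\frac12(S\mp JSJ)\in\mathscr S$. Then $S_+$ commutes with $J$ and has the same trace as $S$, so it suffices to show that $\lambda_k(S)=\lambda_k(S_+)+O(1/|k|)$. Since $S_-$ anticommutes with $J$, the first order terms cancel in
\[
(A_{S_+}+rS_-)^2-A_{S_+}^2=r\Big(J\frac{dS_-}{dx}+S_+S_-+S_-S_+\Big)+r^2S_-^2 .
\]
This operator therefore has norm at most some $C$ for all $r\in[0,1]$. Applying it to an eigenfunction for $\lambda(r):=\lambda_k(S_++rS_-)$ shows that $\lambda(r)^2$ is within $C$ of the spectrum of $A_{S_+}^2$. Hence
\[
|\lambda(r)|\cdot\dist(\lambda(r),\Gamma)\leq C,
\]
where $\Gamma$ consists of the eigenvalues of $A_{S_+}$ and their negatives. The set $\Gamma$ is a finite union of cosets of $\Z$, so its points are at least some $\delta>0$ apart, and it contains $\lambda(0)$. For large $|k|$ the inequality prevents the continuous function $\lambda(r)$ from reaching $\lambda(0)\pm\delta/2$. Thus $|\lambda(1)-\lambda(0)|=\dist(\lambda(1),\Gamma)\leq C/|\lambda(1)|=O(1/|k|)$.
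\end{proof}

\begin{prop}\label{eta}
For every $S\in\mathscr S$,
\[
\eta(A_S)=N(S)-\frac1\pi\int_{S^1}\Tr S\,dx .
\]
\end{prop}

\begin{proof}
Take $M$ large. In the series $\sum\sgn(\lambda_k)|\lambda_k|^{-s}$, the terms with $k=j+2nm$, $|j|<n$, $|m|\leq M$, form a finite sum whose value at $s=0$ is $N(S)$. We group the other terms in pairs. For $m>M$, Lemma \ref{asymp} gives
\[
\lambda_{j+2nm}^{-s}-|\lambda_{j-2nm}|^{-s}=-2\theta_j\,s\,m^{-s-1}+O\big(|s|\,m^{-\operatorname{Re}s-2}\big),
\]
locally uniformly in $s$. The sum of the error terms is holomorphic for $\operatorname{Re}s>-1$ and vanishes at $s=0$. The function $s\sum_{m>M}m^{-s-1}$ extends holomorphically with value $1$ at $s=0$. So $\eta(A_S)=N(S)-2\sum_j\theta_j$.
\end{proof}

\section{Signature of flat symplectic bundles}\label{signature}

In this section, we identify the signature with the integer $N$ of the boundary, and deduce Theorem \ref{thm1}.

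\subsection{Definition of signature}
A symmetric bilinear form on a real vector space $V$ has \emph{finite rank} if its radical has finite codimension. Its rank and signature are then those of the quotient by the radical. For every subspace $X\subset V$,
\begin{equation}\label{add}
\sign V=\sign X+\sign X^\perp .
\end{equation}
To see this we may assume that $V$ is nondegenerate. Then $I=X\cap X^\perp$ is isotropic, so $V$ is the orthogonal sum of a hyperbolic space and a copy of $I^\perp/I=X/I\oplus X^\perp/I$.

We compute cohomology with smooth $\E$-valued forms. Let $Z$ be the space of $D$-closed one-forms on $\Sigma$. For $a,b\in Z$ put
\[
Q(a,b)=\int_\Sigma\Omega(a\wedge b),\qquad a_\p=\J\,a(\p/\p x).
\]
Thus $Q$ is symmetric, and $a_\p$ is a section of $\E|_{\p\Sigma}$. The space $Z_0=\{a\in Z:a_\p=0\}$ consists of the relative cocycles, and by definition $\sign(\E,\Omega)$ is the signature of $Q$ on $Z_0$. Poincar\'e duality says that $Q$ pairs $\HH^1(\Sigma,\p\Sigma,\E)$ perfectly with $\HH^1(\Sigma,\E)$. In particular,
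\begin{equation}\label{PD}
\text{if $a\in Z_0$ and $Q(a,Z)=0$, then $a=Df$ with $f|_{\p\Sigma}=0$.}
\end{equation}
Let $\langle\cdot,\cdot\rangle=\int_{\p\Sigma}\Omega(\cdot,\J\cdot)\,dx$. When a section $f$ of $\E$ appears in this product, or under a boundary operator, its restriction to $\p\Sigma$ is understood. By the definitions and Stokes' formula,
\begin{equation}\label{stokes}
(Df)_\p=A_\J f,\qquad Q(Df,b)=\int_{\p\Sigma}\Omega(f,b)=-\langle f,b_\p\rangle\quad(b\in Z).
\end{equation}

\subsection{The corrected intersection form}
Assume that $\p\Sigma\neq\emptyset$, and choose $\Lambda>0$ such that $\pm\Lambda$ are not eigenvalues of $A_\J$. Let $F$ be the sum of the eigenspaces with $|\lambda|<\Lambda$, and $\Pi$ the orthogonal projection onto $F$. As in Section \ref{circle}, $\sigma_\Lambda(A_\J)$ denotes the signature of $A_\J$ on $F$. The \emph{Green operator} $G$ is $0$ on $F$ and $A_\J^{-1}$ on $F^\perp$. It is symmetric, it preserves smoothness, and $GA_\J=A_\J G=1-\Pi$ on smooth sections. Define a symmetric form on all of $Z$ by
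\[
Q_\Lambda(a,b)=Q(a,b)+\langle Ga_\p,b_\p\rangle .
\]

\begin{prop}\label{key}
The form $Q_\Lambda$ has finite rank, and
\[
\rank Q_\Lambda=\dim F-2n\chi(\Sigma),\qquad \sign Q_\Lambda=\sign(\E,\Omega)-\sigma_\Lambda(A_\J).
\]
\end{prop}

\begin{proof}
By \eqref{stokes}, for every section $f$ and every $b\in Z$,
\begin{equation}\label{exact}
Q_\Lambda(Df,b)=-\langle f,b_\p\rangle+\langle(1-\Pi)f,b_\p\rangle=-\langle\Pi f,b_\p\rangle .
\end{equation}
Let $X\subset Z$ be the space of exact forms, and let $R=\{Df:\Pi f=0\}$. Every smooth section over $\p\Sigma$ extends to $\Sigma$. So \eqref{exact} shows that $R$ lies in the radical of $Q_\Lambda$, and that $X^\perp=\{b\in Z:\Pi b_\p=0\}$. Given $b\in X^\perp$, choose $f$ with $f|_{\p\Sigma}=Gb_\p$. Then $Df\in R$ and $b-Df\in Z_0$. Therefore
\[
X^\perp=Z_0+R .
\]
For $a\in Z_0$ we have $Q_\Lambda(a,\cdot)=Q(a,\cdot)$. This has two consequences. First, $\sign X^\perp=\sign(\E,\Omega)$. Second, by \eqref{PD}, an element of $Z_0$ in the radical belongs to $R$. As the radical lies between $R$ and $Z_0+R$, it equals $R$.

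Now $Z/X=\HH^1(\Sigma,\E)$. The space $\HH^0(\Sigma,\E)$ of parallel sections embeds in $\ker A_\J\subset F$ by restriction, and $Df\mapsto\Pi f$ identifies $X/R$ with $F/\HH^0(\Sigma,\E)$. Since $\Sigma$ has the homotopy type of a graph,
\[
\dim Z/R=\dim\HH^1(\Sigma,\E)+\dim F-\dim\HH^0(\Sigma,\E)=\dim F-2n\chi(\Sigma).
\]
Finally, \eqref{exact} gives $Q_\Lambda(Df,Df)=-\langle\Pi f,A_\J\Pi f\rangle$. Thus $\sign X=-\sigma_\Lambda(A_\J)$, and \eqref{add} gives the signature of $Q_\Lambda$.
\end{proof}

\subsection{Deformation to the trivial bundle}

\begin{lemma}\label{deform}
If $\p\Sigma\neq\emptyset$, there is a smooth family of flat symplectic connections $D_t=d+B_t$, $t\in[0,1]$, on $\Sigma\times E$ such that
\begin{itemize}
\item[(i)] $B_0=0$, and $(\Sigma\times E,\Omega,D_1,J)$ is isomorphic to $(\E,\Omega,D,\J)$;
\item[(ii)] for each $\tau\in[0,1]$, every $D_\tau$-closed one-form is the value at $t=\tau$ of a smooth family of $D_t$-closed one-forms.
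\end{itemize}
\end{lemma}

\begin{proof}
Present $\Sigma$ as a disc with bands $[0,1]\times[0,1]$ attached along $\{0,1\}\times[0,1]$, and let $y$ be the first coordinate on each band. Call a vector-valued one-form a \emph{band form} if it vanishes on the disc and has the shape $\varphi(y)\,dy$ on each band, with $\varphi$ compactly supported in $(0,1)$. Band forms are closed, and the wedge product of any two is zero. So if $\beta$ is a band form with values in $\mathfrak{sp}(E,\Omega)$, then every connection $d+t\beta$ is flat, and every $E$-valued band form is closed for all of them.

Moreover, $E$-valued band forms represent all degree one cohomology classes of $d+t\beta$. Indeed, take a primitive of a closed form on the disc and continue it across a band. It returns to the disc changed by a constant vector, and the form is exact if all these vectors vanish. Subtracting a suitable band form makes them vanish.

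The group $\pi_1(\Sigma)$ is freely generated by loops running once through the bands. Since $\Sp(E,\Omega)$ is connected, we can choose for each band a smooth path $g(y)$, constant near its ends, from the identity to the parallel transport of $\E$ along the corresponding loop. With $\beta=-dg\,g^{-1}$ on each band, $d+\beta$ has the same holonomy as $D$, and we identify $(\E,D)$ with $(\Sigma\times E,d+\beta)$. By the Cartan decomposition, $\J=e^{p}Je^{-p}$ for a smooth map $p:\Sigma\to\mathfrak{sp}(E,\Omega)$. The family
\[
D_t=e^{-tp}\circ(d+t\beta)\circ e^{tp}
\]
satisfies (i). A $D_\tau$-closed one-form can be written $e^{-\tau p}b+D_\tau f$ with $b$ a band form, and then $e^{-tp}b+D_tf$ is the family required in (ii).
\end{proof}

\subsection{The signature formula}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that $\p\Sigma\neq\emptyset$. Rescaling a boundary circle multiplies its eigenvalues by a positive constant and preserves its eta invariant, so we may assume that each circle has length $2\pi$. Take $D_t=d+B_t$ from Lemma \ref{deform}, and let $\sign(t)$ be the signature of this flat bundle. Its boundary operator for the constant complex structure $J$ is
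\[
A(t)=J\frac{d}{dx}+S_t,\qquad S_t=JB_t(\p/\p x),
\]
and $S_t$ is symmetric because $B_t$ has values in $\mathfrak{sp}(E,\Omega)$. Put $N(t)=\sum_iN(S_t|_{\gamma_i})$. We claim that
\begin{equation}\label{flow}
\sign(t)=N(t)\quad\text{for all }t\in[0,1].
\end{equation}

Fix $\tau$, and choose $\Lambda>0$ such that $\pm\Lambda$ are not eigenvalues of $A(\tau)$. The same holds for $t$ near $\tau$, and we write $\Pi_t$, $G_t$, $Q_{\Lambda,t}$ for the corresponding objects. The projection $\Pi_t$ is a contour integral of the resolvent, so it is norm continuous in $t$, and so is $G_t=(A(t)+2\Lambda\Pi_t)^{-1}(1-\Pi_t)$. In particular $\Pi_t$ has constant rank, and by Proposition \ref{key} the form $Q_{\Lambda,t}$ has constant rank, say $r$. Choose $r$ one-forms, closed for $D_\tau$, whose Gram matrix for $Q_{\Lambda,\tau}$ is invertible, and extend them to families by Lemma \ref{deform}(ii). Their Gram matrix for $Q_{\Lambda,t}$ is continuous in $t$, so near $\tau$ it is invertible and has constant signature. As its size is the rank of $Q_{\Lambda,t}$, that signature is
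\[
\sign Q_{\Lambda,t}=\sign(t)-\sigma_\Lambda(A(t)).
\]
Together with \eqref{jump}, this shows that $\sign(t)-N(t)$ is locally constant. At $t=0$ we have $N(0)=0$. Also $\sign(0)=0$, because a linear automorphism of $E$ taking $\Omega$ to $-\Omega$ acts on the trivial flat bundle and takes $Q$ to $-Q$. This proves \eqref{flow}.

Now let $B=B_1$. In our trivialization $\nabla=d+B'$ with $B'=\frac12(B-JBJ)$. The form $iB'=JB'=\frac12(JB+BJ)$ has Hermitian values, so $2i\Tr_\C B'=\Tr(JB)$ and
\[
c_1(\E,\Omega,\J)=\frac{i}{2\pi}\,d\Tr_\C B'=\frac1{4\pi}\,d\Tr(JB).
\]
By Stokes' formula, Proposition \ref{eta} and \eqref{flow},
\[
4\int_\Sigma c_1(\E,\Omega,\J)+\eta(A_\J)=\frac1\pi\int_{\p\Sigma}\Tr S_1\,dx+\eta(A(1))=N(1)=\sign(\E,\Omega).
\]

Suppose now that $\Sigma$ is closed. The Chern number does not depend on $\J$, since compatible complex structures are homotopic. We may thus take $\J$ parallel on a closed disc $\Delta$. Remove the interior of $\Delta$. The Chern form vanishes on $\Delta$, and the new boundary operator has symmetric spectrum, so the right side of \eqref{main} is unchanged. The left side is unchanged by excision, because $\HH^1(\Sigma,\Delta,\E)\to\HH^1(\Sigma,\E)$ is onto and preserves $Q$. So the closed case follows from the previous one.
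\end{proof}

\begin{rem}\label{peripheral}
In \cite[\S2.3.2]{KPW} the Chern term is defined by a \emph{peripheral} connection: one which, on a collar, has the form $D+C(x)dx$ and preserves $\J$ and $\Omega$. Such a connection exists exactly when $\J$ is parallel in the normal direction on the collar. In that case our $\nabla$ is peripheral and its Chern form has compact support in the interior. It is the connection pulled back from the Siegel disc in \cite[\S3.2.1]{KPW}, as both commute with $\J$ and differ from $D$ by a form anticommuting with $\J$.

The assertion in \cite{KPW} that all peripheral connections give the same class needs a correction. Changing $\nabla$ along the boundary by a one-form $\mu$ changes $\int_\Sigma c_1$ by $\frac i{2\pi}\int_{\p\Sigma}\Tr_\C\mu$, which is $-n\theta$ for $\mu=\theta\J\,dx$ on one circle of length $2\pi$. By Theorem \ref{thm1}, formula \eqref{main} therefore holds for precisely those peripheral connections with $\int_{\p\Sigma}\Tr_\C\mu=0$.
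\end{rem}

\section{Toledo invariant}\label{Tol}

In this section, we express both the Chern form and the Toledo invariant through $\wt\J^*\omega$, and prove Theorem \ref{thm2}.

\subsection{Invariant K\"ahler potentials}\label{potentials}
We recall the standard model of $\X$; see \cite{Siegel}. Give $E\otimes\C$ the Hermitian form $h(u,v)=i\Omega(\bar u,v)$, and take an $h$-orthonormal basis $e_1,\dots,e_n$ of the $i$-eigenspace of $J$. In the basis $\bar e_1,\dots,\bar e_n,e_1,\dots,e_n$ the matrix of $h$ is $\operatorname{diag}(-I,I)$. The $i$-eigenspaces of the compatible complex structures are the column spans of the matrices
\[
P_W=\begin{pmatrix}W\\ I\end{pmatrix},\qquad W\in\X=\{W\in\C^{n\times n}:W=W^\top,\ I-\ov WW>0\}.
\]
An element $L\in\Sp(E,\Omega)$ acts continuously on the closure $\ov\X$ by $LP_W=P_{L(W)}\,j(L,W)$, with $j(L,W)\in\mathrm{GL}(n,\C)$. Every geodesic segment in $\X$ can be moved by this action to one which starts at $0$ and consists of real diagonal matrices.

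For $V\in\ov\X$ and $W\in\X$ put
\[
K(V,W)=\det(P_V^*\,h\,P_W)=\det(I-\ov VW).
\]
Since $\|\ov VW\|<1$, all eigenvalues of $I-\ov VW$ have positive real part. With $d^c=-i(\p-\bar\p)$ acting in the variable $W$, the K\"ahler form and the primitives used in \cite{KPW} are
\[
\omega=-2i\p\bar\p\log K(W,W),\qquad \alpha_V=d^c\psi_V,\qquad \psi_V(W)=\log\frac{|K(V,W)|^2}{K(W,W)} .
\]

\begin{lemma}\label{alpha}
For $V\in\ov\X$ and $L\in\Sp(E,\Omega)$, we have $d\alpha_V=\omega$ and $L^*\alpha_{L(V)}=\alpha_V$. The integral of $\alpha_V$ over any geodesic segment has absolute value at most $n\pi$.
\end{lemma}

\begin{proof}
The first identity holds because $dd^c=2i\p\bar\p$ and $K(V,\cdot)$ is holomorphic without zeros. As $L$ preserves $h$, we have $\psi_V=\psi_{L(V)}\circ L+\log|\det j(L,V)|^2$, which gives the second. We may therefore assume that the segment starts at $0$ and consists of real matrices. Along it the form
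\begin{equation}\label{dlog}
\p\log K(W,W)=-\Tr_\C\big((I-\ov WW)^{-1}\ov W\,dW\big)
\end{equation}
is real. Since $d^c=2\operatorname{Im}\p$ on real functions, $\alpha_V=2\,d\arg K(V,\cdot)$ along the segment. A continuous branch of this argument is the sum of the principal arguments of the eigenvalues of $I-\ov VW$. It vanishes at $W=0$ and is bounded by $n\pi/2$ in absolute value.
\end{proof}

For each $i$, choose a line $\wt\gamma_i\subset\wt\Sigma$ covering $\gamma_i$, and let $\rho(\gamma_i)$ be the image of the generator of its stabilizer. By Brouwer's theorem $\rho(\gamma_i)$ has a fixed point in $\ov\X$. We take any such point $V_i$ and set $\alpha_i=\alpha_{V_i}$. By Lemma \ref{alpha} this form is $\rho(\gamma_i)$-invariant, so $\wt\J^*\alpha_i$ descends to a collar of $\gamma_i$.

\subsection{Definition of Toledo invariant}
For $W_0,W_1,W_2\in\X$, let $\area(W_0,W_1,W_2)$ be the integral of $\omega$ over a triangle with these vertices and geodesic sides. This is an invariant cocycle, bounded by $3n\pi$ by Lemma \ref{alpha}. Its restriction to an orbit, divided by $2\pi$, defines the bounded K\"ahler class $\kappa^b$ of $\Sp(E,\Omega)$. The natural maps
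\[
\HH^2_b(\pi_1(\Sigma),\R)\longrightarrow\HH^2_b(\Sigma,\R)\xleftarrow{\ j_{\p\Sigma}\ }\HH^2_b(\Sigma,\p\Sigma,\R)
\]
are isomorphisms, and the definition of \cite[\S1.1]{BIW} is
\[
\T(\Sigma,\rho)=\big\langle j_{\p\Sigma}^{-1}\rho^*\kappa^b,[\Sigma,\p\Sigma]\big\rangle .
\]

Any equivariant map $f:\wt\Sigma\to\X$, continuous or not, gives a bounded singular cocycle $\kappa_f(\sigma)=\area(fv_0,fv_1,fv_2)$ on $\Sigma$, where the $v_k$ are the vertices of a lift of $\sigma$. This cocycle represents $2\pi\rho^*\kappa^b$. Indeed, when $f$ factors through an equivariant map $\wt\Sigma\to\pi_1(\Sigma)$, this is the definition of the first map above. For any other $f'$, the prism formula shows that $\kappa_{f'}-\kappa_f$ is the coboundary of the bounded cochain $\area(fv_0,f'v_0,f'v_1)-\area(fv_0,fv_1,f'v_1)$.

\subsection{Relation to the first Chern form}

\begin{proof}[Proof of Theorem \ref{thm2}]
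Write $f=\wt\J$. Identify $(\E,\J)$ with the $i$-eigenbundle of $\J$ in $\E\otimes\C$. Then $\nabla$ is $D$ followed by the $h$-orthogonal projection $\frac12(1-i\J)$ onto this subbundle. In the frame $P_W$, with $W=f$, its connection matrix is
\[
(P_W^*hP_W)^{-1}P_W^*h\,dP_W=-(I-\ov WW)^{-1}\ov W\,dW .
\]
By \eqref{dlog},
\begin{equation}\label{chern}
c_1(\E,\Omega,\J)=\frac i{2\pi}f^*\bar\p\p\log K(W,W)=\frac1{4\pi}f^*\omega .
\end{equation}

For a singular one-simplex $e$ of $\Sigma$ with lift $\tilde e$, let $[\tilde e]$ be the geodesic segment with the same endpoints as $f\circ\tilde e$. If $e$ lies in $\gamma_i$, lift it to $\wt\gamma_i$ and put $b(e)=\int_{[\tilde e]}\alpha_i$. If $e$ does not lie in $\p\Sigma$, put $b(e)=0$. By Lemma \ref{alpha}, $b$ is a well-defined bounded cochain. By Stokes' formula, $\kappa_f-\delta b$ vanishes on the simplices in $\p\Sigma$. So $\kappa_f-\delta b$ represents $2\pi j_{\p\Sigma}^{-1}\rho^*\kappa^b$.

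For smooth $e$ put $u(e)=\int_{f\circ\tilde e}\alpha-\int_{[\tilde e]}\alpha$, where $\alpha$ is any primitive of $\omega$. This is an integral over a loop in the contractible space $\X$, so it depends neither on $\alpha$ nor on the lift. Stokes' formula gives $\int_\sigma f^*\omega=\kappa_f(\sigma)+u(\p\sigma)$ for every smooth two-simplex $\sigma$. For $e$ in $\gamma_i$, the choice $\alpha=\alpha_i$ gives $u(e)+b(e)=\int_ef^*\alpha_i$. Evaluating on the fundamental chain $z$ of a smooth triangulation, we get
\[
2\pi\T(\Sigma,\rho)=\kappa_f(z)-b(\p z)=\int_\Sigma f^*\omega-(u+b)(\p z)=\int_\Sigma f^*\omega-\sum_{i=1}^q\int_{\gamma_i}f^*\alpha_i .
\]
The last expression is $\int_\Sigma[\rho^*\omega]_c$, again by Stokes' formula. With \eqref{chern} this proves \eqref{toledo}, and substitution in \eqref{main} gives $\sign(\E,\Omega)=2\T(\Sigma,\rho)+\boldsymbol\rho(\p\Sigma)$.
\end{proof}

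\section{Milnor-Wood inequality}\label{MW}

In this section, we bound the signature by a dimension count. The count appears in \cite[\S4.1]{KPW}, where it is derived from the index theorem.

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose first that $q\geq2$. There is an exact sequence
\[
0\to\HH^0(\Sigma,\E)\to\HH^0(\p\Sigma,\E)\to\HH^1(\Sigma,\p\Sigma,\E)\to\widehat{\HH}^1(\Sigma,\E)\to0,
\]
and by duality $\dim\HH^1(\Sigma,\p\Sigma,\E)=\dim\HH^1(\Sigma,\E)=\dim\HH^0(\Sigma,\E)-2n\chi(\Sigma)$. Since $\HH^0(\Sigma,\E)$ embeds in each $\HH^0(\gamma_i,\E)$, we obtain
\[
\dim\widehat{\HH}^1(\Sigma,\E)=-2n\chi(\Sigma)+2\dim\HH^0(\Sigma,\E)-\dim\HH^0(\p\Sigma,\E)\leq-2n\chi(\Sigma).
\]
This dimension bounds $|\sign(\E,\Omega)|$.

If $q\leq1$ and the genus is positive, cut $\Sigma$ along a nonseparating simple closed curve in its interior. The new surface is connected, with the same Euler characteristic and at least two boundary circles. The integral of the Chern form is unchanged. The two new circles have opposite orientations, so they carry opposite operators and their eta invariants cancel. By Theorem \ref{thm1} the signature is unchanged, and the first case applies. The remaining surfaces are the sphere and the disc, for which $\HH^1(\Sigma,\E)=0$.
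\end{proof}

For closed $\Sigma$, Theorem \ref{thm2} reads $\sign(\E,\Omega)=2\T(\Sigma,\rho)$, so Corollary \ref{cor} follows from Theorem \ref{thm3}.

\end{document}
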